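\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HL}{H_0^1(\Omega)\cap L^\infty(\Omega)}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\smallbreak}

\begin{document}

\title[Exact multiplicity with critical growth in the gradient]{Exact multiplicity for a non-coercive elliptic problem with critical growth in the gradient in convex domains}
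\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded convex domain of diameter $D$, let $M$ be a positive definite matrix and let $h$ be bounded and concave. For $\lambda>0$, we count the solutions to
\[ -\Delta u=\lambda u+\langle M\nabla u,\nabla u\rangle+h(x),\qquad u\in\HL. \]
There are exactly two, both non-degenerate, as soon as the problem with $h+T_\lambda$ in place of $h$ has an upper solution. The constant $T_\lambda$ is explicit: if $M=\mu I$, then $\mu T_\lambda=\frac14\lambda^2D^2+8\lambda$. Neither $\lambda$ nor $N$ is restricted. The coefficient $\frac14$ cannot be lowered below $\frac1{16}$, and the convexity of $\Omega$ cannot be dropped. Without the margin $T_\lambda$, the number of positive solutions can be arbitrarily large for $N\ge8$, even in a convex domain and with constant coefficients. The main tool is a comparison principle for two pairs of lower and upper solutions, valid for every $\lambda>0$.
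\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the number of solutions to problems of the type
\begin{equation}\tag{$P$}\label{P}
-\Delta u=c(x)u+\langle M(x)\nabla u,\nabla u\rangle+h(x),\qquad u\in\HL,
\end{equation}
in a bounded domain $\Omega\subset\R^N$. Such equations govern stochastic control problems with quadratic cost and stationary interfaces of Kardar--Parisi--Zhang type. Most of the literature deals with $M(x)=\mu(x)I$.

\medbreak
In the \textit{coercive case}, where $c$ is bounded above by a negative constant, a solution exists by the work of Boccardo, Murat and Puel \cite{BMP}, and uniqueness comes from the comparison principles of Barles and Murat \cite{BM}. The case $c\le0$ is treated in \cite{ADJT,DF}.

\medbreak
In the \textit{non-coercive case} $c\not\le0$ comparison is lost. After an observation of Sirakov \cite{Si}, Jeanjean and Sirakov \cite{JS} found two solutions for constant $\mu$ and small data. Two solutions were then obtained for variable $\mu$ \cite{ADJT,DJ,So}, for matrices $M$ and fully nonlinear operators \cite{NS}, and for sign-changing $c$ \cite{DFJ,DF}. In particular, let $c\equiv\lambda$ and $\mu>0$ be constant and let $\Omega$ be smooth. De Coster and Jeanjean \cite{DJ} and De Coster and Fern\'andez \cite[Corollary 1.7]{DF} find at least two solutions for every $\lambda>0$ if $h\lneqq0$. If $h\gneqq0$ and the problem with $\lambda=0$ is solvable, they find at least two positive solutions up to a turning point $\overline\lambda$.

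\medbreak
These results bound the number of solutions from below, and one would like to know whether two is the true number. The classical theorem of Ambrosetti and Prodi \cite{AP} answers this kind of question when the slope of the nonlinearity stays below the second eigenvalue; see \cite{PS} for a recent fully nonlinear version. No such restriction is available here. For $M=I$ and $c\equiv\lambda$, the function $v=e^u$ solves
\begin{equation}\label{log}
-\Delta v=\lambda v\ln v+h(x)v \quad\text{in }\Omega,
\end{equation}
and the slope of the right hand side crosses the whole spectrum. The question is thus akin to that of uniqueness of positive solutions for superlinear equations in convex domains. For the Lane--Emden equation, this has just been settled in the plane \cite{BCDT,CLPZZ}.

\medbreak
The works closest to ours concern \eqref{log} with constant $h$ and $v=0$ on $\partial\Omega$. In convex domains, Gallo, Mosconi and Squassina \cite{GMS} constructed a log-concave solution, and the uniqueness of the positive solution is proved in the recent preprints \cite{L1,L2}. That boundary condition means $u=-\infty$. In \eqref{P} the boundary value is finite and the solutions need not be concave. Moreover, when $M$ is not a multiple of the identity, the exponential change of unknown no longer removes the gradient term.

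\medbreak
We consider here
\begin{equation}\tag{$P_\lambda$}\label{Pl}
-\Delta u=\lambda u+\langle M\nabla u,\nabla u\rangle+h(x),\qquad u\in\HL,
\end{equation}
under the assumption
\begin{equation}\tag{$A$}\label{A}
\left\{
\begin{aligned}
&\Omega\subset\R^N,\ N\ge2,\text{ is a bounded convex domain of diameter }D,\\
&M\text{ is a constant symmetric matrix with }0<\mu_1I\le M\le\mu_2I,\\
&h\in L^\infty(\Omega)\text{ is concave.}
\end{aligned}
\right.
\end{equation}
The solutions then belong to $C^2(\Omega)\cap C_0(\Ob)$. We call a solution $u$ \textit{non-degenerate} if $\zeta\equiv0$ is the only function of this class with $-\Delta\zeta=\lambda\zeta+2\langle M\nabla u,\nabla\zeta\rangle$. Let
\[ T_\lambda:=\frac{\mu_2}{\mu_1^2}\Big(\frac{\lambda^2D^2}{4}+8\lambda\Big). \]
Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{A} and let $\lambda>0$. Suppose that some $\beta\in C^2(\Omega)\cap C(\Ob)$ satisfies
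\[ -\Delta\beta\ge\lambda\beta+\langle M\nabla\beta,\nabla\beta\rangle+h(x)+T_\lambda\ \text{ in }\Omega,\qquad\beta\ge0\ \text{ on }\partial\Omega. \]
Then \eqref{Pl} has exactly two solutions. Both are non-degenerate, and they are strictly ordered in $\Omega$.
\end{theorem}

\begin{cor}\label{cor}
Assume \eqref{A} and let $\lambda>0$.
\begin{itemize}
\item[i)] If $h\le-T_\lambda$, then \eqref{Pl} has exactly two solutions.
\item[ii)] There exists $t^*\in\R$ such that \eqref{Pl}, with $h+t$ in place of $h$, has no solution for $t>t^*$ and exactly two solutions for $t<t^*-T_\lambda$.
\end{itemize}
\end{cor}

\begin{remark}\mbox{}
\begin{itemize}
\item[a)] The constant $T_\lambda$ does not depend on $N$, on $h$ or on the shape of $\Omega$. No symmetry, smoothness or strict convexity is required.
\item[b)] If $M=\mu I$ and $h\le-t<0$, the two solutions found in \cite{DJ,DF} are the only ones for all $\lambda\in\,]0,\Lambda]$, where $\Lambda^2D^2+32\Lambda=4\mu t$. Note that $\Lambda\sim2\sqrt{\mu t}/D$ as $t\to+\infty$.
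\end{itemize}
\end{remark}

Theorem \ref{th1} rests on a substitute for the comparison principle. It involves the following notions, in which no boundary value is prescribed.

\begin{definition}
An \textit{upper solution} is a function $\beta\in C^2(\Omega)$ with $-\Delta\beta\ge\lambda\beta+\langle M\nabla\beta,\nabla\beta\rangle+h$ in $\Omega$. A \textit{confined lower solution} is a function $\alpha:\Omega\to[-\infty,+\infty[$ such that $e^\alpha\in C_c(\Omega)\setminus\{0\}$ and which, in the open set $\{\alpha>-\infty\}$, is of class $C^2$ and satisfies the opposite inequality. For such a pair we set
\[ m(\alpha,\beta):=\max_\Omega\,(\alpha-\beta). \]
\end{definition}

Subtracting the two inequalities at a maximum point of $\alpha-\beta$ shows that, for $\lambda>0$,
\begin{equation}\label{mpos}
m(\alpha,\beta)\ge0.
\end{equation}
So $\alpha$ never lies strictly below $\beta$. However, if two pairs are almost ordered, they remain almost ordered when the upper solutions are exchanged.

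\begin{theorem}\label{th2}
Assume \eqref{A} and let $\lambda>0$. If $\alpha_1,\alpha_2$ are confined lower solutions and $\beta_1,\beta_2$ are upper solutions, then
\[ m(\alpha_1,\beta_2)+m(\alpha_2,\beta_1)\le\exp\Big(\frac{\mu_2}{\mu_1}\,\frac{\lambda D^2}{8}\Big)\,\big[m(\alpha_1,\beta_1)+m(\alpha_2,\beta_2)\big]. \]
\end{theorem}

Our last two results show that hypotheses like those of Theorem \ref{th1} are needed, already for constant coefficients.

\begin{theorem}\label{th3}
Let $N\ge2$ and $M=\mu I$, and let $\lambda>0$, $\mu>0$ and $h<0$ be constants. Then \eqref{Pl} has a non-radial solution, and so infinitely many solutions, in each of the following cases:
\begin{itemize}
\item[i)] $\Omega$ is a ball of diameter $D$ and $\lambda D>4\sqrt{\mu|h|}+C_N\sqrt\lambda$, where $C_N$ depends only on $N$;
\item[ii)] $\Omega=\{R_1<|x|<R_2\}$ with $\lambda R_1^2\ge4N$, and $|h|$ is large enough.
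\end{itemize}
\end{theorem}

\begin{theorem}\label{th4}
Let $N\ge8$, $M=\mu I$ with $\mu>0$, and $k\in\mathbb N$. There exist a bounded convex domain $\Omega\subset\R^N$ and constants $\lambda>0$ and $h>0$ for which \eqref{Pl} has at least $k$ positive solutions.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[a)] By Theorem \ref{th3} i), the order $\lambda^2D^2$ of $T_\lambda$ is optimal, and the coefficient $1/4$ cannot be replaced by a number smaller than $1/16$. By ii), no value of $T_\lambda$ works in general if $\Omega$ is not convex.
\item[b)] By Theorem \ref{th4}, the positive solutions for $h\gneqq0$ need not form a single curve with one turning point.
\item[c)] We do not determine the best coefficient in $[1/16,1/4]$, nor whether Theorem \ref{th4} holds for $N\le7$.
\end{itemize}
\end{remark}

A few words on the proofs. For Theorem \ref{th2} we maximize a function of four aligned points, with the lower solutions evaluated at the outer points and the upper solutions at the inner ones. Maximum principles in several points go back to Korevaar \cite{Ko}. Moving points in opposite directions, in order to gain the second derivative of a barrier, is a device of Ishii and Lions \cite{IL} and of Andrews and Clutterbuck \cite{AC}. Our function can be seen as an integrated form of the log-concavity estimate of \cite{AC}, but it mixes two different pairs. This is what yields a comparison.

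\medbreak
Truncating a solution just above its boundary value gives a confined lower solution. Theorem \ref{th2} then shows that two non-minimal solutions are close to each other where they are not too small. To prove that they coincide, we magnify their difference, build an almost ordered pair around the magnified function, and apply Theorem \ref{th2} again. The logarithmic changes of unknown used there are in the spirit of \cite{BM}, and the existence part follows the degree argument of \cite{ADJT,DJ}. Theorem \ref{th3} uses a Morse index argument as in \cite{AfP}. For Theorem \ref{th4}, we observe that in a flat cylinder \eqref{Pl} reduces to $-\Delta a=\sigma a+a^2$ on the base, an equation which is supercritical in dimension $7$.

\medbreak
Section \ref{s2} collects known facts and Section \ref{s3} proves Theorem \ref{th2}. The lower and upper solutions are built in Section \ref{s4} and used in Section \ref{s5} to prove Theorem \ref{th1} and Corollary \ref{cor}. Sections \ref{s6} and \ref{s7} deal with Theorems \ref{th3} and \ref{th4}. An a priori bound is left to Appendix \ref{app}.

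\medbreak
\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] $C_0(\Ob)$ is the space of continuous functions on $\Ob$ vanishing on $\partial\Omega$, and $s^\pm=\max\{\pm s,0\}$.
\item[2)] $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ and $\|u\|=\|\nabla u\|_2$.
\item[3)] $\gamma_1(U)$ is the first Dirichlet eigenvalue of $-\Delta$ in $U$.
\item[4)] $f(s)=s\ln s$ for $s>0$, and $\ln0=-\infty$.
\end{enumerate}

\section{Preliminaries}\label{s2}

Replacing $u$ by $\mu_1u(x/\sqrt\lambda)$ changes $(\lambda,M,h,D)$ into $(1,M/\mu_1,\mu_1h/\lambda,\sqrt\lambda D)$. Except in Section \ref{s7}, we therefore assume $\lambda=\mu_1=1$, and the problem is denoted by $(P_1)$. We write
\[ \nu:=\mu_2\ge1,\qquad K:=e^{\nu D^2/8},\qquad T:=\nu\Big(\frac{D^2}4+8\Big),\qquad H(p):=\langle Mp,p\rangle, \]
so that $|p|^2\le H(p)\le\nu|p|^2$. We also set
\[ \E(u):=\Delta u+H(\nabla u)+u+h,\qquad \LL_u\phi:=\Delta\phi+2\langle M\nabla u,\nabla\phi\rangle. \]
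Upper solutions satisfy $\E\le0$, lower solutions satisfy $\E\ge0$, and
\begin{equation}\label{expand}
\E(u+\phi)=\E(u)+\LL_u\phi+\phi+H(\nabla\phi).
\end{equation}

In this section $\Omega$ may be any bounded Lipschitz domain and $h$ any bounded, locally Lipschitz function. This covers \eqref{A}.

\begin{prop}[{\cite{BMP}, \cite[Chapter 4]{LU}}]\label{coercive}
For $g\in L^\infty(\Omega)$, the problem
\begin{equation}\label{coer}
-\Delta u+u-H(\nabla u)=g,\qquad u\in\HL,
\end{equation}
has a solution. Every solution lies in $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$. It is H\"older continuous on $\Ob$, with exponent and norm controlled by bounds on $\|u\|_\infty$ and $\|g\|_\infty$.
\end{prop}

The operator in \eqref{coer} obeys the comparison principle in $W^{2,p}_{loc}(\Omega)\cap C(\Ob)$, $p>N$. Indeed, the difference $z$ of two such functions satisfies a linear inequality with locally bounded coefficients, and \cite[Theorem 9.1]{GT} applies in $\{z>\eps\}$. Hence \eqref{coer} has a unique solution $\mathcal S(g)$, and $\mathcal S:L^\infty(\Omega)\to C_0(\Ob)$ is non-decreasing, $1$-Lipschitz and compact. The solutions to $(P_1)$ with $h+t$ in place of $h$ are the fixed points in $C_0(\Ob)$ of
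\[ \T_t(u):=\mathcal S(2u+h+t). \]
By Schauder's estimates they belong to $C^2(\Omega)$.

\begin{lemma}\label{first}
Let $\beta\in C(\Ob)$ be an upper solution with $\beta\ge0$ on $\partial\Omega$. Then $u\le\beta$ implies $\T_0(u)\le\beta$, and $(P_1)$ has a solution $u\le\beta$.
\end{lemma}

\begin{proof}
The first claim follows by comparison. For $j$ large, $\underline u(x)=jx_1-j^{3/2}$ satisfies $\E(\underline u)\ge0$ and $\underline u\le\min\{0,\beta\}$. Thus $\T_0$ maps the non-empty convex set $\{u\in C_0(\Ob):\underline u\le u\le\beta\}$ into itself, and Schauder's fixed point theorem applies.
\end{proof}

For Theorem \ref{th4} we need the following particular case of a result of Dolbeault and Flores.

\begin{theorem}[\cite{DoF}]\label{dof}
Let $B$ be the unit ball of $\R^n$, $3\le n\le10$, and let $p>\frac{n+2}{n-2}$. There exists $\sigma_*>0$ such that, for each $k\in\mathbb N$ and all $\sigma$ close enough to $\sigma_*$, the problem $-\Delta a=\sigma a+a^p$ in $B$, $a=0$ on $\partial B$, has at least $k$ positive radial classical solutions.
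\end{theorem}

\section{Comparing two pairs of lower and upper solutions}\label{s3}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
We write $m_{ij}:=m(\alpha_i,\beta_j)$. These numbers are non-negative by \eqref{mpos}.

\step{1}{A barrier and a function of four points.}
Fix $\sigma\in\,]0,1[$ and define $\omega$ on $[0,D]$ by
\[ \omega(0)=\sigma,\qquad\omega'(r)=\frac\nu4\int_r^De^{\nu s^2/8}\,ds. \]
Then $\omega'\ge0$, $\omega''<0$ and $\omega(D)=\sigma+K-1\le K$. Moreover,
\begin{equation}\label{omega}
\frac4\nu\,\omega''-r\omega'+\omega=\sigma-1<0,
\end{equation}
since the left hand side has zero derivative and equals $\sigma-1$ at $r=0$.

Let $\Sigma:=\{e\in\R^N:\langle M^{-1}e,e\rangle=1\}$, so that $1\le|e|^2\le\nu$ on $\Sigma$. To $a\in\Omega$, $e\in\Sigma$ and $r,\ell\ge0$ we associate the points
\[ b=a+re,\qquad c=a+\ell e,\qquad d=a+(r+\ell)e, \]
and we keep only the quadruples $(a,e,r,\ell)$ for which $d\in\Omega$. Then $r<D$ and, by convexity, $b,c\in\Omega$. Set
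\[ \Phi(a,e,r,\ell):=\alpha_1(a)+\alpha_2(d)-\beta_1(b)-\beta_2(c)+\frac{r\ell}2,\qquad\kappa:=\max\frac{\Phi}{\omega(r)}. \]
The maximum exists. Indeed, $\Phi$ is continuous with values in $[-\infty,+\infty[$, and equals $-\infty$ outside the compact set of quadruples with $a\in\operatorname{supp}e^{\alpha_1}$ and $d\in\operatorname{supp}e^{\alpha_2}$.

For $\ell=0$ we have $\Phi=(\alpha_1-\beta_2)(a)+(\alpha_2-\beta_1)(d)$, with $a,d\in\Omega$ arbitrary. Hence $\kappa\ge0$ and
\begin{equation}\label{cross}
m_{12}+m_{21}\le K\kappa.
\end{equation}
We may thus assume $\kappa>0$. Let $(a,e,r,\ell)$ be a point where $\Phi-\kappa\omega(r)$ attains its maximum value $0$.

\step{2}{At this point $r=0$.}
Suppose that $r>0$. We estimate, term by term, the quantity
\[ S:=\E(\alpha_1)(a)+\E(\alpha_2)(d)-\E(\beta_1)(b)-\E(\beta_2)(c)\ge0. \]

\textit{First order terms.} Let $p_a,p_d,p_b,p_c$ be the gradients of $\alpha_1,\alpha_2,\beta_1,\beta_2$ at $a,d,b,c$. Varying $a$ gives $p_a+p_d=p_b+p_c$. With $P:=p_d-p_b$ and $Q:=p_d-p_c$, it follows that
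\[ H(p_a)+H(p_d)-H(p_b)-H(p_c)=2\langle MP,Q\rangle. \]
Varying $r$ and $\ell$ gives
\[ \langle P,e\rangle=\kappa\omega'(r)-\frac\ell2,\qquad\langle Q,e\rangle\le-\frac r2, \]
with equality in the second relation if $\ell>0$. If $\ell=0$, then $\langle P,e\rangle\ge0$. In both cases
\[ 2\langle P,e\rangle\langle Q,e\rangle\le-\kappa r\omega'(r)+\frac{r\ell}2. \]
Varying $e$ in $\Sigma$ shows that $rP+\ell Q$ is a multiple of $n:=M^{-1}e$. Write $P=\langle P,e\rangle n+P'$ and $Q=\langle Q,e\rangle n+Q'$. As $\langle n,e\rangle=1$, the vectors $P'$ and $Q'$ are orthogonal to $e=Mn$, and $rP'+\ell Q'=0$. Therefore $\langle MP,Q\rangle=\langle P,e\rangle\langle Q,e\rangle-\frac\ell rH(Q')$, and
\begin{equation}\label{one}
H(p_a)+H(p_d)-H(p_b)-H(p_c)\le-\kappa r\omega'(r)+\frac{r\ell}2.
\end{equation}

\textit{Second order terms.} Let $X:=\nabla^2\alpha_1(a)+\nabla^2\alpha_2(d)-\nabla^2\beta_1(b)-\nabla^2\beta_2(c)$. Varying $a$ gives $X\le0$. Along the path $t\mapsto(a-te,e,r+2t,\ell)$, the points $a,c$ move with velocity $-e$ and the points $b,d$ with velocity $e$. Hence $\langle Xe,e\rangle\le4\kappa\omega''(r)<0$, and
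\begin{equation}\label{two}
\operatorname{tr}X\le\frac{\langle Xe,e\rangle}{|e|^2}\le\frac4\nu\,\kappa\omega''(r).
\end{equation}

\textit{Zero order terms.} The points $b,c$ lie on the segment $[a,d]$ and $b+c=a+d$. By the choice of the quadruple and the concavity of $h$,
\begin{equation}\label{zero}
\alpha_1(a)+\alpha_2(d)-\beta_1(b)-\beta_2(c)=\kappa\omega(r)-\frac{r\ell}2,\qquad h(a)+h(d)\le h(b)+h(c).
\end{equation}

When we add \eqref{one}, \eqref{two} and \eqref{zero}, the terms $r\ell/2$ cancel. By \eqref{omega} we get $S\le\kappa(\sigma-1)<0$, a contradiction.

\step{3}{Conclusion.}
Since $r=0$, we have $b=a$ and $c=d$, so $\kappa\sigma=\Phi\le m_{11}+m_{22}$. We insert this in \eqref{cross} and let $\sigma\to1$.
\end{proof}

\section{Lower and upper solutions close to a given solution}\label{s4}

Throughout this section we assume \eqref{A} and fix an upper solution $\ub$. If $\E(u)=0$ and $w:=u-\ub$, then \eqref{expand} with $\phi=-w$ gives
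\begin{equation}\label{lyap}
\LL_uw+w\ge H(\nabla w)\ge|\nabla w|^2.
\end{equation}
We start with the truncation.

\begin{lemma}\label{lower}
Let $0<\eta\le1/3$ and let $z\in C^2(\Omega)$ satisfy $\E(z)\ge0$. Suppose that $\{e^z>\eta e^{\ub}\}$ is non-empty and relatively compact in $\Omega$. Then
\[ \alpha[z]:=\ln\big((e^z-\eta e^{\ub})^+\big)+2\eta \]
is a confined lower solution, and $\alpha[z]\le z+2\eta$.
\end{lemma}

\begin{proof}
Only the differential inequality needs a proof. Let $w=z-\ub$ and $y=e^w$. On $\{y>\eta\}$ we have $\alpha[z]=\ub+\Theta(w)+2\eta$ with $\Theta(w)=\ln(e^w-\eta)$. Here $s:=\Theta'(w)=y/(y-\eta)>1$ and $\Theta''(w)=-s(s-1)$. Since $H$ is quadratic,
\[ \E(\alpha[z])=s\,\E(z)+(1-s)\,\E(\ub)+s(s-1)\big(H(\nabla w)-|\nabla w|^2\big)+\Theta(w)-sw+2\eta. \]
The first three terms are non-negative. By the convexity of $f$ and the inequalities $1+\ln y\le2y-\ln2\le2(y-\eta)$,
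\[ \Theta(w)-sw=\frac{f(y-\eta)-f(y)}{y-\eta}\ge-\eta\,\frac{1+\ln y}{y-\eta}\ge-2\eta. \qedhere \]
\end{proof}

\begin{remark}
Suppose that $\E(u_1)=\E(u_2)=0$ and that $u_1,u_2\to-\infty$ at $\partial\Omega$. Take $\ub=-\sup h$ and apply Theorem \ref{th2} to the pairs $(\alpha[u_i],u_i)$. Letting $\eta\to0$ gives $u_1=u_2$. For $M=I$ and $h$ constant, this is the uniqueness statement of \cite{L1,L2} in bounded domains. It is not used below.
\end{remark}

The next lemma turns a small solution of the linearized inequality into an upper solution.

\begin{lemma}\label{upper}
Let $0<\eta\le1/2500$, let $\E(u)=0$, and set $w=u-\ub$ and $W=e^{-w}$. Suppose that $\phi\in C^2(\Omega)$ satisfies
\[ \LL_u\phi+\phi\le0\qquad\text{and}\qquad\nu|\phi|\le\sqrt\eta\,\max\{1,-w\}. \]
Then $Z:=1+\nu\phi+\eta W\ge1/2$, and
\[ \beta:=u+\frac1\nu\ln Z-3\eta \]
is an upper solution. Moreover, $u+\phi\le\beta+5\eta$ on $\{e^{u+\phi}>\eta e^{\ub}\}$.
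\end{lemma}

\begin{proof}
Let $s:=\nu\phi$. Since $t^2\le e^t$ for $t\ge0$, we have
\begin{equation}\label{ssq}
s^2\le\eta\max\{1,W\}.
\end{equation}
Thus $Z\ge1+s+s^2\ge3/4$ where $W\ge1$, and $Z\ge1-\sqrt\eta$ elsewhere.

\step{1}{$\beta$ is an upper solution.}
By \eqref{lyap}, $\LL_uW=W(|\nabla w|^2-\LL_uw)\le-W\ln W$. Hence $\LL_uZ\le-s-\eta W\ln W$. Using \eqref{expand} and $H(p)\le\nu|p|^2$, we obtain
\[ \E(\beta)\le\frac{\LL_uZ+Z\ln Z}{\nu Z}-3\eta\le\frac{R}{\nu Z}-3\eta,\qquad R:=(1+s)\ln Z-s+\eta W\ln\frac ZW. \]
We claim that $(1+s)\ln Z\le s+s^2+\eta W$. If $s>-1$, this follows from $\ln Z\le s+\eta W/(1+s)$. If $s\le-1$, then $W>1$ by \eqref{ssq}, so $Z\ge1+s+s^2\ge1$ and $(1+s)\ln Z\le0\le s+s^2$. Consequently
\[ R\le s^2+\eta W\Big(1+\ln\frac ZW\Big). \]
Where $W\ge1$, \eqref{ssq} and the inequality $2+\ln t\le et$ give $R\le e\eta Z$. Where $W<1$, \eqref{ssq} and $1+\ln t\le t$ give $R\le\eta+\eta Z\le3\eta Z$. So $\E(\beta)\le0$.

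\step{2}{Comparison with $u+\phi$.}
Where $e^{u+\phi}>\eta e^{\ub}$ we have $-w<\phi+\ln(1/\eta)$. As $|\phi|\le\frac12\max\{1,-w\}$, this implies $\max\{1,-w\}\le2\ln(1/\eta)$, and so $|s|\le2\sqrt\eta\ln(1/\eta)\le1$. By \eqref{ssq},
\[ e^s\le1+s+s^2\le Z+\eta\le Z(1+2\eta). \]
Hence $\phi\le\frac1\nu\ln Z+2\eta$, which is the last assertion.
\end{proof}

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor}}\label{s5}

We work under the hypotheses of Theorem \ref{th1}, and denote by $\ub$ the function given there increased by the constant $T$. Thus $\ub\in C(\Ob)$ is an upper solution and $\ub\ge T$ on $\partial\Omega$.

Let $u$ be a solution to $(P_1)$. At an interior maximum point of $u-\ub$ we have $0\le\E(u)-\E(\ub)\le u-\ub$. Hence either $u\le\ub-T$, and we call $u$ \textit{small}, or $\max(u-\ub)\ge0$, and we call $u$ \textit{large}.

\begin{prop}\label{atmost}
There is at most one small solution and at most one large solution. Every solution is non-degenerate.
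\end{prop}

\begin{proof}
Otherwise there are solutions $u_1,u_2$, both small or both large, and a non-zero $\zeta\in C^2(\Omega)\cap C_0(\Ob)$ such that
\[ \text{(a)}\quad\zeta=u_2-u_1,\qquad\text{or}\qquad\text{(b)}\quad u_1=u_2\ \text{ and }\ \LL_{u_1}\zeta+\zeta=0. \]
In case (a), \eqref{expand} gives $\LL_{u_1}\zeta+\zeta=-H(\nabla\zeta)$ and $\LL_{u_2}\zeta+\zeta=H(\nabla\zeta)$. In both cases, therefore,
\begin{equation}\label{zeta}
\LL_{u_1}\zeta+\zeta\le0\le\LL_{u_2}\zeta+\zeta\qquad\text{and}\qquad\E(u_1+k\zeta)\ge0\ \text{ for all }k\ge1.
\end{equation}
Set
\[ w_i:=u_i-\ub,\qquad w^*:=\max\{w_1,w_2\},\qquad\rho:=\max\{1,-1-w^*\}. \]
Let $x_0\in\Omega$ be a point where $|\zeta|/\rho$ attains its maximum $\theta>0$.

\step{1}{$w^*(x_0)\ge-2$.}
Suppose not, and assume that $\zeta(x_0)>0$. Near $x_0$ we then have $\rho=-1-w_2$. By \eqref{lyap} and \eqref{zeta}, $(\LL_{u_2}+1)(\zeta-\theta\rho)\ge\theta>0$ there. This is impossible, since $\zeta-\theta\rho$ attains its maximum value $0$ at $x_0$. If $\zeta(x_0)<0$, the same argument applies to $-\zeta$ and $u_1$.

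It follows that $|\zeta(x_0)|=\theta$. Since $T>2$, it also follows that $u_1$ and $u_2$ are large.

\medbreak
From now on we fix
\[ \eta:=(50\nu K)^{-2}. \]
As $e^T=e^{8\nu}K^2$ and $e^{8\nu}>2500\nu^2$, we have $e^{-T}<\eta\le1/2500$. Hence $\{e^z>\eta e^{\ub}\}$ is relatively compact in $\Omega$ for every $z\in C_0(\Ob)$. In particular, Lemma \ref{lower} applies to $u_1$ and $u_2$.

\step{2}{We may assume that $\theta\le12K\eta$.}
In case (b) we multiply $\zeta$ by a small constant. In case (a), Theorem \ref{th2} for the pairs $(\alpha[u_i],u_i)$, together with \eqref{mpos}, gives
\[ \alpha[u_1]\le u_2+4K\eta\qquad\text{and}\qquad\alpha[u_2]\le u_1+4K\eta. \]
Let $u_i$ be the larger of the two solutions at $x_0$. By Step 1,
\[ \alpha[u_i](x_0)\ge u_i(x_0)+\ln(1-e^2\eta)\ge u_i(x_0)-8\eta. \]
Thus $\theta\le4K\eta+8\eta\le12K\eta$.

\step{3}{Conclusion.}
Let $\phi:=k\zeta$ with $k:=50K\eta/\theta>1$. Since $50\nu K\eta=\sqrt\eta$, we have
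\begin{equation}\label{phi}
|\phi(x_0)|=50K\eta\qquad\text{and}\qquad\nu|\phi|\le\sqrt\eta\,\rho\le\sqrt\eta\,\max\{1,-w_1\}.
\end{equation}
Also $w_1(x_0)\ge-2-\theta\ge-3$, so $W:=e^{-w_1}$ satisfies $W(x_0)\le21$. In particular $e^{u_1+\phi}>\eta e^{\ub}$ at $x_0$. By \eqref{zeta} and \eqref{phi}, Lemma \ref{lower} applies to $u_1+\phi$, and Lemma \ref{upper} with $u=u_1$ provides an upper solution $\beta$. These lemmas give
\[ m(\alpha[u_1+\phi],\beta)\le7\eta\qquad\text{and}\qquad m(\alpha[u_1],u_1)\le2\eta. \]
By Theorem \ref{th2} and \eqref{mpos},
\[ \alpha[u_1+\phi]\le u_1+9K\eta\qquad\text{and}\qquad\alpha[u_1]\le\beta+9K\eta. \]
We evaluate both inequalities at $x_0$. The first one gives $e^{\phi}\le e^{9K\eta}+21\eta$, so $\phi(x_0)\le30K\eta$. For the second one, note that at $x_0$
\[ \alpha[u_1]\ge u_1+\ln(1-21\eta)+2\eta\ge u_1-20\eta\qquad\text{and}\qquad\beta\le u_1+\phi+18\eta. \]
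So $-\phi(x_0)\le47K\eta$. Altogether $|\phi(x_0)|\le47K\eta$, which contradicts \eqref{phi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
In view of Proposition \ref{atmost}, it remains to find two ordered solutions. Lemma \ref{first}, applied to the upper solution $\ub-1$, gives a solution $u_1\le\ub-1$, which is small.

For $t\ge0$, the map $\T_t$ sends the closed convex set $\mathcal C:=\{u\in C_0(\Ob):u\ge u_1\}$ into itself. We use the fixed point index $i$ relative to $\mathcal C$; see \cite[Section 11]{Am}. The set $\mathcal O:=\{u\in\mathcal C:\max(u-\ub)<-1\}$ is bounded, is open in $\mathcal C$ and contains $u_1$. By Lemma \ref{first}, $(1-s)\T_0(u)+su_1\in\mathcal O$ for $u\in\overline{\mathcal O}$ and $s\in\,]0,1]$. Every fixed point of $\T_0$ in $\overline{\mathcal O}$ is small, and so lies in $\mathcal O$. By homotopy, $i(\T_0,\mathcal O)=1$.

By Lemma \ref{bound}, the fixed points in $\mathcal C$ of the maps $\T_t$, $t\ge0$, are uniformly bounded, and there is none for $t$ large. Hence the index of $\T_0$ on the intersection of $\mathcal C$ with a large ball is $0$. So $\T_0$ has a fixed point $u_2\in\mathcal C\setminus\overline{\mathcal O}$. Finally, $u_2-u_1\ge0$ solves a linear equation with locally bounded coefficients, and the strong maximum principle gives $u_1<u_2$ in $\Omega$.
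\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For i), take $\beta=0$ in Theorem \ref{th1}. For ii), let $t^*$ be the supremum of those $t$ for which the problem with $h+t$ has a solution. It is finite by i) and Lemma \ref{bound}. If $t<t^*-T$, the problem with $h+t'$ has a solution for some $t'>t+T$. This solution can serve as $\beta$ in Theorem \ref{th1} for the datum $h+t$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s6}

Here $\Omega$ is a ball or an annulus centered at $0$, $M=I$, and $h<0$ is constant. A function $u$ solves $(P_1)$ if and only if $v=e^{u+h}$ is a bounded solution, bounded away from $0$, of
\[ -\Delta v=f(v)\ \text{ in }\Omega,\qquad v=e^h\ \text{ on }\partial\Omega. \]
For such a solution we define $\Q_v(\phi):=\int_\Omega\big(|\nabla\phi|^2-f'(v)\phi^2\big)\,dx$ on $H_0^1(\Omega)$. With $q:=2+1/N$, we shall use the Gagliardo--Nirenberg inequality
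\begin{equation}\label{GN}
\|\phi\|_q^q\le C\|\phi\|^{1/2}\|\phi\|_2^{q-1/2},\qquad\phi\in H_0^1(\Omega).
\end{equation}

\begin{lemma}\label{morse}\mbox{}
\begin{itemize}
\item[i)] If $v<1$ on $\Ob$, then $\Q_v$ is positive definite.
\item[ii)] There exist solutions $v_1\le e^h$ and $v>v_1$ such that $\Q_v$ is not negative definite on any plane of $H^1_0(\Omega)$, and $\psi:=v-v_1$ satisfies
\begin{equation}\label{Qpsi}
\Q_v(\psi)=-\int_\Omega\psi\Big(\int_0^\psi\frac{t\,dt}{v_1+t}\Big)dx<0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
i) The function $z=-f(v)$ is positive on $\Ob$ and $-\Delta z-f'(v)z=|\nabla v|^2/v\ge0$. So the first Dirichlet eigenvalue of $-\Delta-f'(v)$ is positive.

\medbreak
ii) Lemma \ref{first} with $\beta=0$ gives $v_1$. Let $g(x,s):=f(v_1(x)+s^+)-f(v_1(x))$, $G(x,s):=\int_0^sg(x,t)\,dt$ and
\[ J(\phi):=\frac12\|\phi\|^2-\int_\Omega G(x,\phi)\,dx. \]
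For $s>0$ we have
\begin{equation}\label{super}
\partial_s(sg-2G)=s\,\partial_sg-g=\int_0^s\frac{t\,dt}{v_1+t}.
\end{equation}
So $g/s$ is strictly increasing and $sg-2G\ge s^2/4-C$ for $s>0$.

Since $G\le\frac12f'(v_1)(s^+)^2+C|s|^q$, part i) shows that $J(\phi)\ge c\|\phi\|^2$ near $0$. Also $J(t\phi)\to-\infty$ as $t\to+\infty$ whenever $\phi\gneqq0$. If $(\phi_n)$ is a Palais--Smale sequence, computing $2J(\phi_n)-J'(\phi_n)\phi_n$ gives $\|\phi_n^+\|_2^2\le C(1+\|\phi_n\|)$. By \eqref{GN},
\[ \|\phi_n\|^2\le C+C\|\phi_n^+\|_q^q\le C(1+\|\phi_n\|)^{3/2}. \]
So the sequence is bounded and, $g$ being subcritical, it has a convergent subsequence. The mountain-pass theorem \cite{AR} gives a critical point $\psi$ with
\begin{equation}\label{mp}
0<J(\psi)\le\max_{t>0}J(t\phi)\qquad\text{for all }\phi\gneqq0.
\end{equation}
Testing with $\psi^-$ shows that $\psi\ge0$. By elliptic regularity and the strong maximum principle, $\psi$ is smooth, bounded and positive. Thus $v:=v_1+\psi$ is a solution, and \eqref{Qpsi} follows from \eqref{super}.

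Suppose that $\Q_v$ is negative definite on a plane. By density, we may take this plane in $C_c^\infty(\Omega)$. It contains some $\phi\ne0$ which is $\Q_v$-orthogonal to $\psi$. For small $\tau$ we have $\psi+\tau\phi>0$, and $j(t,\tau):=J(t(\psi+\tau\phi))$ is $C^2$ near $(1,0)$. At this point its gradient vanishes and its Hessian is $\operatorname{diag}(\Q_v(\psi),\Q_v(\phi))<0$. Hence, for small $\tau\ne0$, the function $j(\cdot,\tau)$ has a critical point close to $1$ with value less than $J(\psi)$. As $g/s$ is increasing, this point is its global maximum on $]0,+\infty[$. This contradicts \eqref{mp}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
The rotations of a non-radial solution form an infinite set. We may therefore suppose that the solutions $v_1$ and $v$ of Lemma \ref{morse} are radial, and look for a contradiction. In Steps 1 to 3, $\Omega$ is the ball $B_R$ with $R=D/2$, and $w:=\ln v$.

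\step{1}{$w$ is decreasing on $[0,R]$.}
Suppose that $w'(r_0)=0$ for some $r_0\in\,]0,R[$. The function $w$ is not constant on $[0,r_0]$, for otherwise the radial equation would give $w\equiv0$, whereas $w(R)=h$. The restrictions of $\partial_1v$ to the half-balls $B_{r_0}\cap\{\pm x_1>0\}$, extended by $0$, are then non-zero elements of $H_0^1(\Omega)$ on which $\Q_v$ vanishes. By strict monotonicity of the first eigenvalue with respect to the domain, $\Q_v$ takes negative values on both spaces $H_0^1(B_R\cap\{\pm x_1>0\})$. This contradicts Lemma \ref{morse} ii). So $w$ is monotone. If it were increasing we would have $v<1$, which Lemma \ref{morse} i) and \eqref{Qpsi} exclude.

\step{2}{Fix $\rho=\rho(N)$ with $\gamma_1(B_\rho)<1/e$. If $R>3\rho$, then $w\le-1$ on $[3\rho,R]$.}
On $\{w>0\}$ we have $-\Delta(v-1)\ge v-1>0$. On $\{-1<w<0\}$ we have $-\Delta(1-v)\ge(1-v)/e>0$. So neither set contains a ball of radius $\rho$. By Step 1, the first is a ball of radius less than $\rho$ and the second is an annulus of width less than $2\rho$.

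\step{3}{Proof of i).}
Assume $R>3\rho$. On $[3\rho,R]$ set $p=-w'\ge0$ and $k=\sqrt{-w}\ge1$. The equation $w''+\frac{N-1}rw'+(w')^2+w=0$ gives $p'\le p^2-k^2$. Fix $r_1\in[3\rho,R[$ and let $k_1=k(r_1)$. Then $p'\le p^2-k_1^2$ on $[r_1,R]$, while $P(r)=k_1\tanh(k_1(R-r))$ solves $P'=P^2-k_1^2$. If $p(r_1)<P(r_1)$, we would get $p(R)<P(R)=0$. Hence $p\ge k\tanh(R-r)$, that is, $k'\ge\frac12\tanh(R-r)$. Integrating,
\[ \sqrt{|h|}=k(R)\ge\frac12\ln\cosh(R-3\rho)\ge\frac12(R-3\rho-1). \]
Thus $D\le4\sqrt{|h|}+6\rho+2$, and this also holds if $R\le3\rho$. With $C_N:=6\rho+2$, this contradicts the hypothesis of i).

\step{4}{Proof of ii).}
Let $\Omega$ be the annulus, so that $R_1^2\ge4N$, and let $h\le-1$. Then $g(x,s)\le s\ln(1+es)\le Cs^{q-1}$ for $s>0$, with $C$ independent of $h$. So $\|\psi\|^2\le C\|\psi\|_q^q$. By \eqref{GN} and Poincar\'e's inequality, $\|\psi\|_2\ge c>0$ with $c$ independent of $h$. The inner integral in \eqref{Qpsi} is at least $(\psi-v_1)/2$. Hence, for $|h|$ large,
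\[ \Q_v(\psi)\le-\frac12\|\psi\|_2^2+\frac12e^h\|\psi\|_1\le-\frac14\|\psi\|_2^2. \]
For every unit vector $\xi$ it follows that
\[ \Q_v\Big(\psi\,\frac{\langle x,\xi\rangle}{|x|}\Big)=\frac1N\Big(\Q_v(\psi)+(N-1)\int_\Omega\frac{\psi^2}{|x|^2}\,dx\Big)<0. \]
So $\Q_v$ is negative definite on a space of dimension $N\ge2$, contrary to Lemma \ref{morse} ii).
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{s7}

We may assume $\mu=1$, but $\lambda$ is no longer normalized. Let $B$ and $B'$ be the unit balls of $\R^7$ and $\R^{N-7}$, with variables $x$ and $y$. Let $\gamma=\gamma_1(B')$, and let $\varphi>0$ be the corresponding eigenfunction with $\int_{B'}\varphi^2\,dy=1$.

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
The domain will be $\Omega_\eps:=(\eps^{-1}B)\times B'$ with $\eps>0$ small.

\step{1}{For some $\sigma\in\,]0,\gamma_1(B)[$, the problem
\begin{equation}\label{BN}
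-\Delta a=\sigma a+a^2\ \text{ in }B,\qquad a=0\ \text{ on }\partial B,
\end{equation}
has $k$ positive radial solutions which are non-degenerate among radial functions.}
For $s>0$ let $A_s$ solve $A''+\frac6rA'+A+A^2=0$ with $A(0)=s$ and $A'(0)=0$. By Sturm comparison $A_s$ has a first zero $R(s)$. This zero is simple, so $R$ is of class $C^1$. The positive radial solutions to \eqref{BN} are the functions $\sigma A_s(\sqrt\sigma|x|)$ with $R(s)=\sqrt\sigma$. The bounded radial solutions of the linearized equation are the multiples of $\partial_sA_s(\sqrt\sigma|x|)$, whose boundary value is $-A_s'(R(s))R'(s)$. So these solutions to \eqref{BN} are all radially non-degenerate if $\sqrt\sigma$ is a regular value of $R$. By Sard's theorem this holds for almost every $\sigma$. We conclude by Theorem \ref{dof} with $n=7$ and $p=2>9/5$. Testing \eqref{BN} with the first eigenfunction of $B$ gives $\sigma<\gamma_1(B)$.

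\step{2}{Reduction to a fixed point problem.}
Take $\lambda=\gamma+\eps^2\sigma$ and $h=\eps^5$, and write $e^u-1=\psi(x,y)=\eps^2\phi(\eps x,y)$. Then \eqref{Pl} in $\Omega_\eps$ reads
\begin{equation}\label{psi}
-\Delta\psi=\lambda f(1+\psi)+h(1+\psi),
\end{equation}
or equivalently, in $B\times B'$ and with zero boundary values,
\[ -\Delta_x\phi-\eps^{-2}(\Delta_y+\gamma)\phi=n_\eps(\phi),\qquad n_\eps(s):=\sigma s+\lambda\,\frac{f(1+\eps^2s)-\eps^2s}{\eps^4}+\eps(1+\eps^2s). \]
As $\eps\to0$, $n_\eps$ converges in $C^1_{loc}(\R)$ to $n_0(s):=\sigma s+\frac\gamma2s^2$. In terms of the Dirichlet heat semigroups of $B$ and $B'$, the inverse of the operator on the left is
\[ G_\eps=\int_0^\infty e^{t\Delta_x}\,e^{t\eps^{-2}(\Delta_y+\gamma)}\,dt. \]
Let $\Pi$ be the orthogonal projection of $L^2(B')$ onto $\R\varphi$. The spectral gap of $B'$ and the $L^2$--$L^\infty$ smoothing of the semigroup give $\|e^{t(\Delta_y+\gamma)}-\Pi\|_{L^\infty\to L^\infty}\le Ce^{-ct}$ for all $t\ge0$. Therefore
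\[ \|G_\eps-G_0\|_{L^\infty\to L^\infty}\le C\eps^2,\qquad G_0:=(-\Delta_x)^{-1}\Pi. \]
Let $Y$ be the space of functions in $C_0(\overline{B\times B'})$ which are radial in $x$. The maps $F_\eps(\phi):=\phi-G_\eps n_\eps(\phi)$ converge to $F_0$ in $C^1$ on bounded subsets of $Y$.

\step{3}{Conclusion.}
Let $a$ be one of the solutions of Step 1 and let $\kappa=\frac\gamma2\int_{B'}\varphi^3\,dy$. Then $\phi_0=\kappa^{-1}a(x)\varphi(y)$ is a zero of $F_0$. The derivative $F_0'(\phi_0)$ is a compact perturbation of the identity. An element of its kernel has the form $b(x)\varphi(y)$, where $b$ is radial, vanishes on $\partial B$ and solves $-\Delta b=(\sigma+2a)b$. So $b=0$ and $F_0'(\phi_0)$ is invertible.

By the implicit function theorem, $F_\eps$ has $k$ distinct and uniformly bounded zeros for $\eps$ small. They give $k$ solutions $\psi\ge-1/2$ to \eqref{psi}. Since $f(1+\psi)\ge\psi$, we have $-\Delta\psi>\lambda\psi$. As $\lambda<\gamma+\eps^2\gamma_1(B)=\gamma_1(\Omega_\eps)$, the maximum principle gives $\psi>0$. The functions $u=\ln(1+\psi)$ are thus $k$ positive solutions to \eqref{Pl} in the convex domain $\Omega_\eps$.
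\end{proof}

\appendix
\section{An a priori bound in convex domains}\label{app}

In smooth domains, bounds of the following kind are proved in \cite{ADJT,DJ,NS}. We give a short proof which allows corners.

\begin{lemma}\label{bound}
Assume \eqref{A}. There exists $C>0$ such that, if $t\ge0$ and $u=\T_t(u)$, then $t\le C$ and $u\le C$.
\end{lemma}

\begin{proof}
Let $\varphi>0$ be the first eigenfunction of $\Omega$ with $\int_\Omega\varphi\,dx=1$, and let $C_1=\gamma_1(\Omega)+\|h\|_\infty$. Testing the equation with $e^u\varphi$ and using $H(p)\ge|p|^2$, we get
\[ \int_\Omega(u+t-C_1)e^u\varphi\,dx\le-\gamma_1(\Omega). \]
Since $(s+t-C_1)e^s\ge-e^{C_1-t-1}$ for all $s\in\R$, this bounds $t$. Since $(s-C_1)e^s\ge e^s-C$, it also bounds $\int_\Omega e^u\varphi\,dx$.

Let $\delta$ be the distance to $\partial\Omega$. Applying Harnack's inequality along segments issued from a fixed interior point, we get $\varphi\ge c\,\delta^\kappa$ for some $c,\kappa>0$. So a small negative power of $\varphi$ is integrable. By H\"older's inequality, $\int_\Omega e^{\sigma u}\,dx\le C$ for some $\sigma\in\,]0,1[$.

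Suppose that $L:=\max u=u(x_0)\ge1$. As $H(p)\le\nu|p|^2$, we have $-\Delta e^{\nu u}\le C_2Le^{\nu L}$ in $\Omega$. Let $z=(e^{\nu u}-1)^+$, extended by $0$. Then $z+C_2Le^{\nu L}|x-x_0|^2$ is subharmonic in $\R^N$. The mean value inequality on $B_r(x_0)$ with $r^2=1/(4C_2L)$ gives
\[ \frac14e^{\nu L}\le\frac1{|B_r|}\int_\Omega z\,dx\le CL^{N/2}e^{(\nu-\sigma)L}\int_\Omega e^{\sigma u}\,dx. \]
Hence $e^{\sigma L}\le CL^{N/2}$, and $L$ is bounded.
\end{proof}

\end{document}
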